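\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\db}{\bar\partial}

\title[Growth in the Mashreghi--Ransford problem]{Bounded, logarithmic and power growth in the Mashreghi--Ransford problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_m$ be rational functions, let $K=\{z:\max_j|f_j(z)|\le1\}$, and let $x$ be an element of a Banach algebra such that every $f_j(x)$ is power bounded. When $K$ is the intersection of the discs $|z\pm1|\le\beta$, a theorem of Mashreghi and Ransford shows that $x/\max_K|z|$ is power bounded too. We treat every compact $K$ satisfying a mild regularity condition and every rational $g$ with $\max_K|g|=1$. The worst growth of $\|g(x)^n\|$ is bounded, or lies between two positive powers of $\log n$, or equals $n^{\gamma+o(1)}$ with $\gamma>0$. An explicit criterion on Taylor coefficients decides which case occurs, and a single formula gives the growth to within a factor $\log n$. In contrast with the classical case $f_1(z)=z$, $m=1$, both $\sqrt{\log n}$ and irrational exponents appear. The proof uses the Cauchy--Green formula, oscillatory integrals and linear inequalities.
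\end{abstract}
\maketitle

\section{Introduction}

For a complex sequence $(a_n)_{n\ge0}$, put
\[
 b_n=\sum_{k=0}^n\binom nk a_k,\qquad c_n=\sum_{k=0}^n\binom nk(-1)^{n-k}a_k .
\]
Let $\beta>1$ and $\alpha=\sqrt{\beta^2-1}$. Chalendar, Kellay and Ransford \cite{CKR} showed that $b_n,c_n=O(\beta^n)$ forces $a_n=O(\alpha^n\log n)$, and they conjectured that the logarithm is superfluous. Mashreghi and Ransford \cite{MR} proved this, and Bouthat \cite{Bouthat} recently found the best universal constant in their inequality.

Take $a_n=\varphi(x^n)$, where $x$ belongs to a unital Banach algebra and $\varphi$ is a bounded functional. The theorem of Mashreghi and Ransford then gives
\begin{equation}\label{eq:MR}
 \frac{x+1}{\beta}\ \text{ and }\ \frac{x-1}{\beta}\ \text{ power bounded}
 \quad\Longrightarrow\quad \frac x\alpha\ \text{ power bounded}.
\end{equation}
Here $\alpha$ is the maximum of $|z|$ on the intersection of the discs $|z\pm1|\le\beta$. So \eqref{eq:MR} says that the exponential rate predicted by the spectrum holds with no loss at all. We determine when this happens in general, and how large the loss is when it does not.

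Let $f_1,\dots,f_m$ be nonconstant rational functions, and suppose that
\[
 K:=\{z\in\mathbb C\cup\{\infty\}:|f_j(z)|\le1\text{ for all }j\}
\]
is a nonempty subset of $\mathbb C$. For $\zeta\in K$, let $J(\zeta):=\{j:|f_j(\zeta)|=1\}$. We assume throughout that the family is \emph{regular}:
\begin{equation}\label{eq:regular}
 \text{for each $\zeta\in K$ there is $\xi\in\mathbb C$ with }\ \Re\Bigl(\xi\,\frac{f_j'(\zeta)}{f_j(\zeta)}\Bigr)>0\quad(j\in J(\zeta)).
\end{equation}
This rules out cusps and critical points on the boundary of $K$, but it allows corners and tangencies of any order. Call an element $x$ of a unital Banach algebra \emph{admissible} if every $f_j(x)$ is defined and power bounded. Its spectrum then lies in $K$. Let $g$ be a nonconstant rational function with no pole on $K$, normalized so that $\max_K|g|=1$. How fast can $\|g(x)^n\|$ grow?

For $m=1$ and $f_1(z)=z$, this asks for the $\ell^1$ norm of the Taylor coefficients of $g^n$. The answer is classical: the growth is of exact order $n^\gamma$ with $\gamma$ rational. It is due to Baj\v sanski \cite{Baj}, Thom\'ee \cite{Thomee} and Hedstrom \cite{Hedstrom}; see also \cite{Newman,BT}. If $|g|=1$ on the unit circle, it belongs to the theory of Beurling and Helson \cite{BH} and Kahane \cite{Kahane}. The closest work involving several constraints that we know of is Domar's \cite{Domar}, on powers of unimodular functions in the Fourier algebra of a curve. We know of no earlier answer to the general question.

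To state ours, call $\zeta\in K$ a \emph{contact point} if $|g(\zeta)|=1$. Such a point lies on $\partial K$, and two analytic arcs of $\partial K$ issue from it. We call them \emph{contact branches}. Parametrize one of them analytically by $z(t)$, $t\ge0$, with $z(0)=\zeta$ and $z'(0)\ne0$. For $s=(s_j)_{j\in J(\zeta)}$ with all $s_j\ge0$, set
\[
 \psi(t):=\log\frac{g(z(t))}{g(\zeta)},\qquad
 \psi_j(t):=\log\frac{f_j(z(t))}{f_j(\zeta)},\qquad
 R_s:=\psi-\sum_{j\in J(\zeta)}s_j\psi_j ,
\]
where the logarithms vanish at $t=0$. Let $\nu\in\{1,2,\dots,\infty\}$ be the order of vanishing of $\Re\psi(t)$ as $t\downarrow0$, and define
\[
 \mathcal S:=\{s\ge0:R_s(t)=O(t^\nu)\},\qquad \mathcal W:=\{w(s):s\in\mathcal S\},
\]
where $w(s)$ is the coefficient of $t^\nu$ in $R_s$. If $\nu=\infty$, the condition in $\mathcal S$ means $R_s\equiv0$, and $w(s):=0$. Thus $\mathcal W$ is a closed convex polygon in $\mathbb C$, possibly degenerate or empty. We call the branch
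\begin{itemize}
 \item \emph{stable} if $0\in\mathcal W$ or $\mathcal W$ meets $\{\Re w<0\}$;
 \item \emph{unstable} if $\mathcal W\subset\{\Re w>0\}$, in particular if $\mathcal W$ is empty;
 \item \emph{critical} otherwise.
\end{itemize}
In Section~\ref{sec:2} we construct an admissible element $x_0$, depending only on $f_1,\dots,f_m$, which turns out to be essentially the worst one for every $g$.

\begin{theorem}\label{thm:main}
Let $x$ be any admissible element.
\begin{enumerate}
\item[(i)] If every contact branch is stable, then $g(x)$ is power bounded.
\item[(ii)] If some contact branch is critical and none is unstable, then
\[
 \|g(x)^n\|=O\bigl(\sqrt{\log n}\bigr),\qquad \|g(x_0)^n\|\ge c\,(\log n)^{1/(m+1)} .
\]
\item[(iii)] If some contact branch is unstable, then there is $\gamma>0$, independent of $x$, such that
\[
 \|g(x)^n\|\le n^{\gamma+o(1)},\qquad \|g(x_0)^n\|=n^{\gamma+o(1)} .
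\]
\end{enumerate}
In particular, $g(x)$ is power bounded for every admissible $x$ if and only if every contact branch is stable.
\end{theorem}

The exponent comes from a formula that involves only the moduli of the given functions. Write $B(\lambda,r)$ for the open disc with center $\lambda$ and radius $r$, fix a sufficiently small $r_0>0$, and set
\begin{align*}
 M_n(\lambda,\delta)&:=\inf_{s\in[0,\infty)^m}\ \sup_{z\in B(\lambda,\delta)}
 \frac{|g(z)|^n}{|f_1(z)|^{s_1}\cdots|f_m(z)|^{s_m}},\\
 \Theta_n&:=\sup_{\substack{\lambda_0\in\partial K\\ 0<r\le r_0}}\
 \inf_{\substack{\lambda\in\partial K\cap B(\lambda_0,r)\\ 0<\delta\le r}}\ \frac r\delta\,M_n(\lambda,\delta).
\end{align*}

\begin{theorem}\label{thm:formula}
For every admissible $x$ and all $n\ge2$,
\[
 \|g(x)^n\|\le C\,\Theta_n\log n,\qquad \|g(x_0)^n\|\ge c\,\Theta_n .
\]
Moreover, the limit $\gamma=\lim_{n\to\infty}\log\Theta_n/\log n$ exists.
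\end{theorem}

Two constraints already suffice to produce behavior absent from the classical theory. In particular, a logarithmic loss, which was spurious in \cite{CKR}, really does occur in general.

\begin{theorem}\label{thm:example}
Let $f_1(z)=z$, $f_2(z)=(3+6z-z^2)/8$ and $g(z)=f_2(z)+w(1-z)^4$, where $|w|<3/128$. Then $\|g(x_0)^n\|$ is
\[
 \begin{cases}
  \text{bounded}&\text{if }\Re w<0\text{ or }w=0;\\
  \text{of exact order }\sqrt{\log n}&\text{if }\Re w=0\text{ and }w\ne0;\\
  n^{\frac{16}{3}\Re w+o(1)}&\text{if }\Re w>0 .
 \end{cases}
\]
\end{theorem}

These results concern orders of growth. We do not compute best constants, and we do not treat configurations that violate \eqref{eq:regular}, such as two externally tangent discs.

Section~\ref{sec:2} describes the geometry of $K$ and constructs $x_0$. In Section~\ref{sec:3} we explain why a resolvent estimate is enough for \eqref{eq:MR}, and then prove the covering estimate that replaces it in general. Section~\ref{sec:4} contains the matching lower bound and the proof of Theorem~\ref{thm:formula}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:5}. Section~\ref{sec:6} gives two applications and the proof of Theorem~\ref{thm:example}.

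\section{The geometry of $K$ and the extremal element}\label{sec:2}

The letters $c,C$ denote positive constants that may depend on $f_1,\dots,f_m$, $g$ and $x$, but not on $n$. For a multi-index $k$ of nonnegative integers, we write $f^k:=\prod_jf_j^{k_j}$ and $|k|:=\sum_jk_j$.

Let $\zeta\in\partial K$, and rotate the plane so that $\xi=i$ in \eqref{eq:regular}. Near $\zeta$, each set $\{|f_j|\le1\}$ with $j\in J(\zeta)$ is the region below the graph of a real-analytic function, and $K$ is the region below their minimum. Hence $\partial K$ is a finite union of disjoint piecewise analytic Jordan curves without cusps. In particular, $\partial K\cap B(\lambda,r)$ has length comparable to $r$ when $\lambda\in\partial K$ and $r$ is small. We fix a finite set $E\subset\partial K$ such that every component of $\partial K\setminus E$ is analytic and lies on a single curve $\{|f_j|=1\}$. By moving in the direction $-\xi$, we also see that
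\begin{equation}\label{eq:dist}
 \max_j|f_j(\lambda)|-1\ge c\dist(\lambda,K)\qquad(\lambda\notin K,\ \lambda\text{ near }K).
\end{equation}

By compactness, we may take $r_0$ so small that the following holds. For each $\lambda_0\in\partial K$, the functions $f_j$ and $g$ are holomorphic and uniformly bounded on $B(\lambda_0,10r_0)$, and there are an index set $J$ and a unimodular $\xi$ such that, on this disc,
\begin{equation}\label{eq:local}
 |f_j|<1\quad(j\notin J),\qquad
 \tfrac12\le|f_j|\le2\ \text{ and }\ \Re(\xi f_j'/f_j)\ge c\quad(j\in J).
\end{equation}
We also require $r_0$ to be small compared with $1$, with the distances between the points of $E$, and with the diameters and mutual distances of the boundary curves.

For admissible $x$, let $q_j(\lambda)$ be the value at $x$ of the rational function $z\mapsto(f_j(\lambda)-f_j(z))/(\lambda-z)$. Then $q_j$ is holomorphic near $K$, and
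\begin{equation}\label{eq:q}
 f_j(\lambda)-f_j(x)=(\lambda-x)\,q_j(\lambda).
\end{equation}

\begin{lemma}\label{lem:resolvent}
If $x$ is admissible, then $\sup_k\|f^k(x)\|<\infty$ and
\[
 \|(\lambda-x)^{-1}\|\le\frac{C}{\dist(\lambda,K)}\qquad(\lambda\notin K).
\]
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, it suffices to consider $\lambda$ near $K$. Choose $j$ maximizing $|f_j(\lambda)|$. By \eqref{eq:q},
\[
 (\lambda-x)^{-1}=q_j(\lambda)\sum_{l\ge0}f_j(x)^lf_j(\lambda)^{-l-1},
\]
and the estimate follows from \eqref{eq:dist}.
\end{proof}

Fix a bounded open neighborhood $\Omega$ of $K$ whose closure contains no pole of any $f_j$. Let $\mathcal U$ consist of the functions on $K$ of the form
\[
 u=\sum_kf^kv_k,\qquad v_k\in H^\infty(\Omega),\qquad\sum_k\|v_k\|_\infty<\infty,
\]
and let $\|u\|$ be the infimum of the last sum over all such representations. This is a quotient of the convolution algebra $\ell^1(\mathbb N^m;H^\infty(\Omega))$ by a closed ideal. It is therefore a unital Banach algebra, and $\|u\|\ge\max_K|u|$. Define $x_0\in\mathcal U$ by $x_0(z):=z$. Then $f_j(x_0)=f_j$ and $\|f_j^n\|\le1$, so $x_0$ is admissible. Evaluating at the points of $K$ shows that $g(x_0)=g|_K$.

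\section{The classical case and a covering estimate}\label{sec:3}

Apply Cauchy's formula on the curve $\Gamma_n$ at distance $1/n$ from $K$. By Lemma~\ref{lem:resolvent},
\[
 \|g(x)^n\|\le Cn\int_{\Gamma_n}|g(\lambda)|^n\,|d\lambda| .
\]
In the situation of \eqref{eq:MR}, we have $|g(\lambda)|^n\le Ce^{-cn\dist(\lambda,\{\pm i\alpha\})}$ on $\Gamma_n$. The right-hand side is then bounded, and \eqref{eq:MR} follows. This is the mechanism behind the power boundedness of Ritt operators \cite{NZ,Lyubich}.

The argument breaks down as soon as the curve $\{|g|=1\}$ is tangent to $\partial K$, because it ignores both the oscillation of $g^n$ and the boundedness of the products $f^k(x)$. The next lemma exploits both. The idea of matching a phase on short intervals comes from \cite{Kahane,Hedstrom,Domar}, and the calculus used in the proof is that of Dyn'kin \cite{Dynkin}.

\begin{lemma}\label{lem:cover}
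Suppose that finitely many discs $B(\lambda_i,\delta_i/100)$, with $\lambda_i\in\partial K$ and $\delta_i\le r_0$, cover $\partial K$. Then, for every admissible $x$,
\[
 \|g(x)^n\|\le C\sum_iM_n(\lambda_i,\delta_i),
\]
where $C$ does not depend on the cover.
\end{lemma}
\begin{proof}
\emph{Step 1: a partition of unity.} Put $\rho_i:=\delta_i/100$. If $\lambda_i$ is within $10\rho_i$ of a point $\zeta\in E$, replace $B(\lambda_i,\rho_i)$ by $B(\zeta,11\rho_i)$, and keep only the largest such disc for each $\zeta$. From the other discs, select by Vitali's lemma a disjoint subfamily whose triples cover their union, and replace the selected discs by their triples. We obtain a cover of $\partial K$ by discs $B(\mu_i,r_i)$ with $B(\mu_i,3r_i)\subset B(\lambda_i,\delta_i)$. Number them so that the radii decrease.

Choose smooth functions $0\le\phi_i\le1$, equal to $1$ on $B(\mu_i,r_i)$ and supported in $B(\mu_i,2r_i)$, with $|\nabla^l\phi_i|\le Cr_i^{-l}$ for $l\le2$. Set $\chi_i:=\phi_i\prod_{j<i}(1-\phi_j)$. Then $\sum_i\chi_i=1$ near $\partial K$. By disjointness, only boundedly many $\phi_j$ with $j<i$ and $r_j$ in a given dyadic range meet the support of $\phi_i$. Hence
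\[
 |\nabla^l\chi_i|\le Cr_i^{-l}\qquad(l\le2).
\]
If $\mu_j\notin E$, the support of $\phi_j$ is at distance at least $r_j$ from $E$. It follows that $\chi_i$ is constant on $B(\zeta,r_i)$ for every $\zeta\in E$.

\emph{Step 2: the Cauchy--Green formula.} There is a smooth function $\tau$ on $\mathbb C\setminus E$ such that
\[
 |\tau(\lambda)|\le C\dist(\lambda,\partial K),\qquad
 |1-\db\tau(\lambda)|\le\frac{C\dist(\lambda,\partial K)}{\min\{1,\dist(\lambda,E)\}} .
\]
Indeed, near an arc of $\{|f_j|=1\}$ we may take $\log|f_j|\big/\db\log|f_j|$. These functions are glued by cutoffs which, near each $\zeta\in E$, depend only on $\arg(\lambda-\zeta)$. This is possible because there are no cusps.

Let $U_i:=\chi_i-\tau\,\db\chi_i$. Then $U_i=\chi_i$ on $\partial K$ and $\sum_iU_i=1$ near $\partial K$. Since $\nabla\chi_i$ vanishes within distance $r_i$ of $E$,
\begin{equation}\label{eq:dbar}
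 |\db U_i|=|(1-\db\tau)\,\db\chi_i-\tau\,\db^2\chi_i|\le Cr_i^{-2}\dist(\cdot,\partial K).
\end{equation}
For compactly supported $V$, write
\[
 T(V):=-\frac1\pi\iint_{\mathbb C\setminus K}\db V(\lambda)\,(\lambda-x)^{-1}\,dA(\lambda).
\]
By Lemma~\ref{lem:resolvent} and \eqref{eq:dbar}, all the integrals of this form below converge absolutely. The formulas of Cauchy and Green give $g(x)^n=\sum_iT(U_ig^n)$. It remains to prove that $\|T(U_ig^n)\|\le CM_n(\lambda_i,\delta_i)$.

\emph{Step 3: one piece.} Fix $i$ and drop it from the notation. Put $M:=M_n(\lambda_i,\delta_i)$ and choose $s$ attaining this infimum to within a factor $2$. By \eqref{eq:local}, we may set $s_j=0$ for $j\notin J$ and round the other entries down, at the cost of a constant. Thus
\[
 g^n=f^ku\quad\text{on }B(\mu,3r),
\]
where $k$ is supported in $J$, the function $u$ is holomorphic, and $|u|\le CM$.

Choose multi-indices $0=k^{0},k^{1},\dots,k^{|k|}=k$ such that $k^{p+1}$ is obtained from $k^p$ by adding $1$ to the entry of index $j_p$. Telescoping and using \eqref{eq:q}, we get
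\[
 f^k(\lambda)(\lambda-x)^{-1}=f^k(x)(\lambda-x)^{-1}+\sum_{p<|k|}f^{k^p}(\lambda)\,q_{j_p}(\lambda)\,f^{k-k^{p+1}}(x).
\]
The last sum is holomorphic in $\lambda$. Green's formula therefore yields
\begin{equation}\label{eq:piece}
 T(Ug^n)=f^k(x)\,T(Uu)+\sum_{p<|k|}\frac{f^{k-k^{p+1}}(x)}{2\pi i}\int_{\partial K}\chi\,u\,q_{j_p}\,f^{k^p}\,d\lambda .
\end{equation}
By \eqref{eq:dbar} and Lemma~\ref{lem:resolvent}, the first term has norm at most $CM$.

Consider the $p$th integral. Since $|f^{k^p}|\le1$ on $\partial K$, its norm is at most $CMr$. For $p\ge1$, write $f^{k^p}=e^{\Phi}$. By \eqref{eq:local}, we have $|\Phi'|\ge cp$ on $B(\mu,2r)$, while $|\Phi''|+|\Phi'''|\le Cp$. Also, the derivatives of order $l\le2$ of $\chi uq_{j_p}$ along $\partial K$ are $O(Mr^{-l})$. Integrate by parts twice. No boundary terms arise at the points of $E$, because $\chi$ is constant near them and the other factors are holomorphic. This gives the bound $CMr(pr)^{-2}$. Hence the sum in \eqref{eq:piece} has norm at most
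\[
 CM\sum_{p\ge0}r\min\{1,(pr)^{-2}\}\le CM. \qedhere
\]
\end{proof}

\section{An oscillatory integral and proof of Theorem \ref{thm:formula}}\label{sec:4}

The lower bound is obtained by testing against the measure $g^{-n}\,d\lambda$ on a boundary arc. What is needed is an estimate of van der Corput type for complex phases, uniform in all the exponents.

\begin{lemma}\label{lem:lower}
Let $\lambda_0\in\partial K$ and $r\le r_0$. Suppose that
\[
 M_n(\lambda,\delta)\ge\Theta\,\frac\delta r\qquad\bigl(\lambda\in\partial K\cap B(\lambda_0,r),\ 0<\delta\le r\bigr).
\]
Then $\|g(x_0)^n\|\ge c\,\Theta$.
\end{lemma}
\begin{proof}
Since $\|g(x_0)^n\|\ge1$, we may assume that $\Theta>1$. Taking $s=0$ and $\delta=r$, we see that $|g|>1$ somewhere in $B(\lambda_0,r)$. As $r_0$ is small, $|g|\ge1/2$ on $B(\lambda_0,10r_0)$.

Let $I\subset\partial K\cap B(\lambda_0,r)$ be an arc from $\lambda_0$ to a point at distance $r/2$ from it, and define
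\[
 \omega(u):=\int_Iu\,g^{-n}\,d\lambda\qquad(u\in\mathcal U).
\]
Then $|\omega(g^n)|=r/2$. It is therefore enough to prove that $|\omega(f^kv)|\le Cr/\Theta$ for all $k$ and all $v$ in the unit ball of $H^\infty(\Omega)$. By \eqref{eq:local}, the factors $f_j^{k_j}$ with $j\notin J$ can be absorbed into $v$. So we must show that
\begin{equation}\label{eq:vdC}
 \Bigl|\int_Iv\,e^{\Phi}\,d\lambda\Bigr|\le\frac{Cr}{\Theta},\qquad e^\Phi=g^{-n}\prod_{j\in J}f_j^{k_j},
\end{equation}
where $v,v',v''$ are bounded by $C$ on $I$. The hypothesis, applied with $s=k$, tells us that for $\lambda\in I$ and $\delta\le r$,
\begin{equation}\label{eq:flat}
 \sup_{B(\lambda,\delta)}|\Phi'|\le\frac C\delta\quad\Longrightarrow\quad|e^{\Phi(\lambda)}|\le\frac{Cr}{\Theta\delta}.
\end{equation}

We have $\Phi'=P/Q$, where $Q$ is a fixed polynomial with $|Q|\asymp1$ on $B(\lambda_0,5r_0)$, and $P(\lambda)=A\prod_l(\lambda-z_l)$ has bounded degree. Let $Z$ consist of $\lambda_0$ and the points $z_l$. For $z\in Z$, let $I_z$ be the set of points of $I$ for which $z$ is a nearest point of $Z$. It suffices to estimate the integral over each $I_z$, overlaps being assigned to one of the sets. Put
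\[
 N(d):=|A|\prod_l(d+|z-z_l|).
\]
This function is nondecreasing and satisfies $N(2d)\le CN(d)$. For $d\le r$, we have $|\Phi'|\le CN(d)$ on $B(z,2d)$. If $\lambda\in I_z$ and $d=|\lambda-z|$, then $d\le r$ and $|\lambda-z_l|\ge(d+|z-z_l|)/3$ for each $l$. Hence $|\Phi'(\lambda)|\ge cN(d)$. Let $\varrho$ be the largest number in $(0,r]$ with $\varrho N(\varrho)\le1$.

The part of $I_z$ where $d\le\varrho$ has length at most $C\varrho$. On it, \eqref{eq:flat} applies with $\delta=\varrho$. Its contribution is thus at most $Cr/\Theta$.

On the part where $d>\varrho$, we have $N(d)\ge1/\varrho>1/d$. So \eqref{eq:flat} applies with $\delta=1/N(d)$ and gives $|e^\Phi|\le CrN(d)/\Theta$. By Cauchy's estimates, $|\Phi^{(l+1)}|\le CN(d)d^{-l}$ for $l=1,2$. This part of $I_z$ is cut out of $I$ by boundedly many lines and one circle, and $\partial K$ is semialgebraic, so it consists of boundedly many arcs. Integrate by parts twice on each of them. The boundary terms are at most $C|e^\Phi|/N(d)\le Cr/\Theta$, and the remaining integral is at most
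\[
 C\int\frac{|e^\Phi|}{(dN(d))^2}\,|d\lambda|\le\frac{Cr}{\Theta}\int_{\partial K\setminus B(z,\varrho)}\frac{\varrho\,|d\lambda|}{|\lambda-z|^2}\le\frac{Cr}{\Theta}.
\]
This proves \eqref{eq:vdC}.
\end{proof}

We shall use Wilkie's theorem that the real field with exponentiation is o-minimal \cite{Wilkie}. Two of its consequences are needed \cite[Chapter~3]{vdD}: the sets in a definable family have boundedly many connected components, and a definable function of one real variable is eventually monotone. Both $M_n(\lambda,\delta)$ and $\Theta_n$ are definable when $n$ is regarded as a real variable.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The lower bound is Lemma~\ref{lem:lower}. Taking $s=0$ shows that
\begin{equation}\label{eq:crude}
 M_n(\lambda,\delta)\le C\qquad(\lambda\in\partial K,\ \delta\le1/n),
\end{equation}
so $\Theta_n\le Cn$. On the other hand, $M_n(\lambda,\delta)\ge|g(\lambda)|^n$ for $\lambda\in\partial K$. Letting $r\to0$ at a contact point, we get $\Theta_n\ge1$. Thus $\log\Theta_n/\log n$ is bounded and definable, and so it converges.

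For the upper bound, let $r$ run through $r_0,r_0/2,r_0/4,\dots$, and put
\[
 \mathcal B_r:=\{\lambda\in\partial K:M_n(\lambda,\delta)>2\Theta_n\delta/r\ \text{ for all }\delta\le r\},\qquad\mathcal B_{2r_0}:=\partial K .
\]
By the definition of $\Theta_n$, the set $\mathcal B_r$ with $r\le r_0$ contains no set $\partial K\cap B(\lambda_0,r)$. Its components therefore have length at most $Cr$, and their number is bounded independently of $n$ and $r$.

Each $\lambda\in\mathcal B_{2r}\setminus\mathcal B_r$ has a radius $\delta\le r$ with $M_n(\lambda,\delta)\le2\Theta_n\delta/r$. By Vitali's lemma, we can select such pairs so that the discs $B(\lambda,\delta/500)$ are disjoint and the discs $B(\lambda,\delta/100)$ cover $\mathcal B_{2r}\setminus\mathcal B_r$. The disjoint discs lie within distance $r$ of $\mathcal B_{2r}$, and each contains a part of $\partial K$ of length at least $c\delta$. Hence $\sum\delta\le Cr$, and $\sum M_n(\lambda,\delta)\le C\Theta_n$.

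After $O(\log n)$ steps we reach $r\le1/n$. The remaining set $\mathcal B_r$ is covered by boundedly many discs $B(\lambda,r/100)$, to which \eqref{eq:crude} applies. Extracting a finite subcover and using Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\section{Analysis of the contact branches and proof of Theorem \ref{thm:main}}\label{sec:5}

Fix a contact branch, with the notation of the introduction. The map $t\mapsto z(t)$ is conformal near $0$, and $\Re\psi(t)\le0$ and $\Re\psi_j(t)\le0$ for small $t\ge0$. Consequently,
\begin{equation}\label{eq:monotone}
 \Re R_s(t)=\Re\psi(t)+\sum_js_j|\Re\psi_j(t)|\ge\Re\psi(t).
\end{equation}
Near $\zeta$, the indices $j\notin J(\zeta)$ are of no help in the infimum defining $M_n$. After replacing $s$ by $ns$, the quotient in that definition becomes $|e^{nR_s}|$.

If $\nu=1$, then $0\in\mathcal S$ and $\Re w(0)<0$, so the branch is stable. If $\nu\ge2$, every $s\in\mathcal S$ satisfies $\sum_js_j\psi_j'(0)=\psi'(0)$. By \eqref{eq:regular}, the numbers $\psi_j'(0)$ lie in an open half-plane, so $\mathcal S$ and $\mathcal W$ are compact. We denote by $R_{s,k}$ the coefficient of $t^k$ in $R_s$.

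\begin{lemma}\label{lem:taylor}
For small $t>0$ and $0<\delta\le r\le t$,
\begin{equation}\label{eq:derivatives}
 \frac r\delta\,M_n(z(t),\delta)\ge c\inf_{s\ge0}\,e^{n\Re R_s(t)}\Bigl(1+r\max_{1\le l\le m+1}|nR_s^{(l)}(t)|^{1/l}\Bigr).
\end{equation}
If moreover $r\asymp t$, then, for each fixed $L$,
\begin{equation}\label{eq:coefficients}
 \frac r\delta\,M_n(z(t),\delta)\ge c\inf_{s\ge0}\,e^{n\Re R_s(t)}\Bigl(1+n\max_{k\le L}|R_{s,k}|\,t^k\Bigr)^{1/(m+1)} .
\end{equation}
\end{lemma}
\begin{proof}
The disc $B(z(t),\delta)$ contains $z(B(t,c\delta))$. By the Borel--Carath\'eodory inequality,
\[
 \sup_{B(t,c\delta)}n\Re R_s\ge n\Re R_s(t)+c\,\delta^l|nR_s^{(l)}(t)| .
\]
Since $e^{cy^l}\ge c'(1+y)$ for $y\ge0$ and $r/\delta\ge1$, this gives \eqref{eq:derivatives}.

The complex span of $\psi$ and the $\psi_j$ has a basis $e_i(t)=t^{n_i}+\cdots$ with $1\le n_1<\dots<n_p$ and $p\le m+1$. If $F=\sum_i\beta_ie_i$, then
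\[
 t^lF^{(l)}(t)=\sum_i\beta_it^{n_i}\bigl(n_i(n_i-1)\cdots(n_i-l+1)+O(t)\bigr)\qquad(1\le l\le p).
\]
The $p\times p$ matrix of leading terms is invertible, because the $n_i$ are distinct and nonzero. Hence $\max_{l\le p}|t^lF^{(l)}(t)|\ge c\sum_i|\beta_i|t^{n_i}$ for small $t$. The last sum dominates $c|F_k|t^k$ for each $k\le L$, where $F_k$ is the $k$th Taylor coefficient of $F$. Now \eqref{eq:coefficients} follows from \eqref{eq:derivatives}.
\end{proof}

\begin{lemma}\label{lem:growth}
If there is an unstable contact branch, then $\Theta_n\ge cn^\varepsilon$ for some $\varepsilon>0$, and we may take $\varepsilon=1/(m+1)$ if this branch has $\nu=\infty$. If there is a critical contact branch, then $\Theta_n\ge c(\log n)^{1/(m+1)}$.
\end{lemma}
\begin{proof}
In the definition of $\Theta_n$, take $\lambda_0=z(t_n)$ and $r=\eta t_n$, where $t_n$ will be specified. Since there are no cusps, we can fix $\eta>0$ so small that $\partial K\cap B(\lambda_0,r)\subset z([t_n/2,2t_n])$. We must bound the right-hand side of \eqref{eq:coefficients} from below for $t\in[t_n/2,2t_n]$.

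Suppose first that $\nu=\infty$ and the branch is unstable. The set $\{R_s:s\ge0\}$ is a polyhedron in a finite-dimensional space, so it is closed, and it does not contain $0$. Hence $\max_{k\le L}|R_{s,k}|\ge c$ for a suitable $L$ and all $s$. Also $\Re R_s\ge0$ by \eqref{eq:monotone}. Taking for $t_n$ a small constant gives $\Theta_n\ge cn^{1/(m+1)}$.

Now let $2\le\nu<\infty$. Take $L=\nu$ and define $t_n$ by $nt_n^\nu=\kappa\log n$, where $\kappa>0$ is a small constant. By \eqref{eq:monotone}, $e^{n\Re R_s(t)}\ge n^{-C\kappa}$. If $|R_{s,k}|\ge t^{1/2}$ for some $k<\nu$, then
\[
 n|R_{s,k}|t^k\ge nt^{\nu-1/2}\ge n^{1/(3\nu)}
\]
for large $n$. For such $s$, the expression in \eqref{eq:coefficients} exceeds a fixed positive power of $n$, provided that $\kappa$ is small enough.

There remain the $s\ge0$ with $|R_{s,k}|<t^{1/2}$ for all $k<\nu$. If $\mathcal S$ is empty, there are none for large $n$, again because polyhedra are closed. Otherwise we use Hoffman's theorem \cite{Hoffman}: the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints. It provides $s'\in\mathcal S$ with $|s-s'|\le Ct^{1/2}$.

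By \eqref{eq:monotone}, $s_j'>0$ is possible only if $\Re\psi_j(t)=O(t^\nu)$. For the other indices, $s_j\ge s_j'=0$. Using \eqref{eq:monotone} again, together with the compactness of $\mathcal S$, we obtain
\[
 \Re R_s(t)\ge\Re R_{s'}(t)-Ct^{\nu+1/2}\ge t^\nu\Re w(s')-Ct^{\nu+1/2}.
\]
We also have $|R_{s,\nu}|\ge|w(s')|-Ct^{1/2}$. Since $nt^{\nu+1/2}\to0$, the expression in \eqref{eq:coefficients} is at least
\[
 c\,e^{nt^\nu\Re w(s')}\bigl(1+nt^\nu|w(s')|\bigr)^{1/(m+1)} .
\]
Recall that $\mathcal W$ is compact. On an unstable branch, $\Re w\ge c$ on $\mathcal W$, and we get a positive power of $n$. On a critical branch, $\Re w\ge0$ and $|w|\ge c$ on $\mathcal W$, and we get $c(\log n)^{1/(m+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) and the lower bound in (ii) follow from Theorem~\ref{thm:formula} and Lemma~\ref{lem:growth}. To prove the remaining upper bounds, assume that no contact branch is unstable.

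Suppose that some contact branch has $\nu=\infty$. Then $R_s\equiv0$ for some $s\ge0$, that is, $g'/g=\sum_{j\in J(\zeta)}s_jf_j'/f_j$. Comparing residues turns this identity into a linear system for $s$ with integer coefficients. As the system has a nonnegative solution, it has a nonnegative rational one. Thus $g^q=\sigma f^k$ for some integer $q\ge1$, some constant $\sigma$, and some $k$ supported in $J(\zeta)$. Evaluating at $\zeta$ gives $|\sigma|=1$. So $g(x)$ is power bounded.

We may therefore assume that every contact branch has finite $\nu$. Then there are only finitely many contact points. We apply Lemma~\ref{lem:cover} for large $n$, and call $\sum_iM_n(\lambda_i,\delta_i)$ the cost of the discs used.

If $|g(\lambda)|^n\le n^{-2}$, then $M_n(\lambda,1/n)\le Cn^{-2}$. So the set of such points of $\partial K$ is covered at cost $O(1/n)$. What remains is contained in the arcs
\[
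 \{z(t):nt^\nu\le C\log n\}
\]
on the contact branches.

Fix a contact point $\zeta$, and let $\nu$ be the larger of the orders of its two branches. Taking $s\in\mathcal S$ for a branch of this order, we see that $M_n(\zeta,n^{-1/\nu})\le C$. For large $n$, this one disc accounts for the whole arc on a branch of smaller order, and for the points with $nt^\nu\le c$ on a branch of order $\nu$. On a branch of order $\nu$, put $\Lambda:=nt^\nu$ and split the range $c\le\Lambda\le C\log n$ into dyadic blocks. There are three cases.

\emph{Case 1: $w(s)=0$ for some $s\in\mathcal S$.} Then $R_s=O(t^{\nu+1})$, so $M_n(\zeta,n^{-1/(\nu+1)})\le C$. This single disc accounts for both arcs at $\zeta$.

\emph{Case 2: $\Re w(s)<0$ for some $s\in\mathcal S$.} For a small fixed $\eta>0$, we have $\Re R_s\le-ct^\nu$ on $B(t,\eta t)$. Each block is therefore covered by boundedly many discs at cost $Ce^{-c\Lambda}$. The sum over the blocks is bounded.

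\emph{Case 3: the branch is critical.} Then $\nu\ge2$ and $\Re w(s)=0$ for some $s\in\mathcal S$. We have $s\ne0$, since the coefficient of $t^\nu$ in $\Re\psi$ is negative. Let $\Psi:=\sum_js_j\psi_j$. For real $t$,
\[
 \Re R_s(t)=O(t^{\nu+1}),\qquad\Re\Psi(t)=O(t^\nu).
\]
Thus $\Psi'(0)$ is purely imaginary, and it is nonzero by \eqref{eq:regular}. For a given small $t$, set
\[
 \epsilon:=\frac{\Im R_s'(t)}{\Im\Psi'(t)}=O(t^{\nu-1}),\qquad F:=R_{(1+\epsilon)s}=R_s-\epsilon\Psi .
\]
Then $\Im F'(t)=0$. Since $\nu\ge2$, it follows that
\[
 \Re F(t)=O(t^{\nu+1}),\qquad F'(t)=O(t^\nu),\qquad F''=O(t^{\nu-2})\ \text{ on }B(t,t/2).
\]
As $\Lambda t\to0$ uniformly in our range, $n\Re F\le C$ on $B\bigl(t,t/(2\sqrt{1+\Lambda})\bigr)$. Hence each block is covered at cost $C\sqrt{1+\Lambda}$. The sum over the blocks is $O(\sqrt{\log n})$.

If all contact branches are stable, only Cases 1 and 2 occur. This proves (i) and (ii).
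\end{proof}

\section{Applications and proof of Theorem \ref{thm:example}}\label{sec:6}

For discs there is never any loss, so \eqref{eq:MR} extends to all configurations with interior.

\begin{corollary}
Let $f_1,\dots,f_m$ and $g$ be nonconstant affine functions. Suppose that $K$ has nonempty interior and that $|g|\le1$ on $K$. Then $g(x)$ is power bounded for every admissible $x$.
\end{corollary}
\begin{proof}
Regularity follows from convexity, and we may assume that $\max_K|g|=1$. Consider a contact branch, lying on the circle $|f_1|=1$, say. If this circle crosses $|g|=1$ transversally, then $\nu=1$. If the two circles coincide, then $\psi=\psi_1$. Otherwise they are internally tangent and $\nu=2$. In that case $\psi'(0)=s_1\psi_1'(0)$ with $s_1>0$, and the corresponding $w$ has negative real part because $\Re\psi_1\equiv0$. In every case the branch is stable.
\end{proof}

For $-1<u<1$, let $h_u(z):=(z-u)/(1-uz)$. If $x$ is only known to be power bounded, then $\|h_u(x)^n\|$ may grow like $\sqrt n$ \cite{Kahane,BT}. A second constraint lowers the exponent.

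\begin{corollary}
Let $-1<u_1<u<u_2<1$. If $h_{u_1}(x)$ and $h_{u_2}(x)$ are power bounded, then $\|h_u(x)^n\|=O(n^{1/3})$, and this order is attained.
\end{corollary}
\begin{proof}
Here $K$ is the closed unit disc, and $\frac{d}{dt}\log h_u(e^{it})=iP_u(t)$, where $P_u>0$ is the Poisson kernel. In particular, the family is regular. We have
\[
 \frac1{P_u(t)}=\frac{1+u^2}{1-u^2}-\frac{2u}{1-u^2}\cos t,
\]
so $1/P_u=A_1/P_{u_1}+A_2/P_{u_2}$ with constants $A_1,A_2>0$. Given $t_0$, put $s_j:=A_jP_u(t_0)^2/P_{u_j}(t_0)^2$. Then $P_u-s_1P_{u_1}-s_2P_{u_2}$ has a double zero at $t_0$. Hence $M_n(e^{it_0},n^{-1/3})\le C$ for large $n$, and Lemma~\ref{lem:cover} gives the upper bound.

Every branch has $\nu=\infty$. It is unstable, since $h_u'/h_u$ has a pole at $u$ and the $h_{u_j}'/h_{u_j}$ do not. The lower bound now follows from Lemma~\ref{lem:growth} and Theorem~\ref{thm:formula}.
\end{proof}

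\begin{proof}[Proof of Theorem \ref{thm:example}]
We have $|f_2(e^{it})|^2=1-\frac34\sin^4(t/2)$ and $f_2'(1)=\frac12$. So $K$ is the closed unit disc and the family is regular. Moreover,
\[
 |g(e^{it})|\le1-\bigl(\tfrac38-16|w|\bigr)\sin^4(t/2),
\]
so $1$ is the only contact point. We treat its two branches together by using $z(t)=e^{it}$ with $t$ of either sign. With $d_0:=3/128$,
\[
 \psi_1=it,\qquad\psi_2=\frac{it}2+\frac{it^3}{16}-d_0t^4+O(t^5),\qquad\psi=\psi_2+wt^4+O(t^5).
\]
Writing $\theta:=1-s_2$, we get
\begin{equation}\label{eq:R}
 R_s(t)=i\Bigl(\frac\theta2-s_1\Bigr)t+\frac{i\theta t^3}{16}+(w-d_0\theta)t^4+O\bigl((1+|\theta|)t^5\bigr),
\end{equation}
and this expansion may be differentiated. Thus $\nu=4$, $\mathcal S=\{(0,1)\}$ and $\mathcal W=\{w\}$ on both branches. Theorem~\ref{thm:main} settles the bounded case and the upper bound in the logarithmic case.

\emph{The case $w=ib$ with $b\ne0$.} Use the branch on which $bt>0$. Take $nt^4\asymp\kappa\log n$, with $\kappa$ small, and $r\asymp|t|$. We show that the expression in \eqref{eq:derivatives} is at least $c\sqrt{\log n}$ for every $s$.

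If $|\theta|\ge|t|^{1/2}$, then $|R_s''(t)|\ge c|t|^{3/2}$, and the expression is at least $cn^{1/16-C\kappa}$. Otherwise \eqref{eq:R} gives $n\Re R_s(t)=O(1)$ and
\[
 R_s''(t)=it\bigl(\tfrac38\theta+12bt\bigr)+O(|t|^{5/2}),\qquad
 R_s'(t)=i\bigl(\tfrac\theta2-s_1\bigr)+O(|t|^{5/2}).
\]
If $\theta\ge-bt$, then $|R_s''(t)|\ge ct^2$, so $r|nR_s''(t)|^{1/2}\ge c\sqrt{\log n}$. If $\theta<-bt$, then $|R_s'(t)|\ge c|t|$ because $s_1\ge0$, so $r|nR_s'(t)|\ge cnt^2$, which is larger still. Theorem~\ref{thm:formula} now gives the lower bound.

\emph{The case $\Re w>0$.} Put $\gamma:=\frac{16}{3}\Re w$ and $\Lambda_n:=(\log n)/(8d_0)$. Then
\[
 e^{\Lambda_n\Re w}=n^\gamma,\qquad e^{-\Lambda_n(d_0-\Re w)}=n^{\gamma-1/8}.
\]
For the lower bound, use \eqref{eq:derivatives} with $nt^4=\Lambda_n+O(1)$ and $r\asymp t/\log n$. If $|\theta|\le1/\log n$, then $e^{n\Re R_s(t)}\ge cn^\gamma$. Otherwise $|R_s''(t)|\ge ct/\log n$, so $r|nR_s''(t)|^{1/2}\ge n^{1/8-o(1)}$, while $e^{n\Re R_s(t)}\ge cn^{\gamma-1/8}$ by \eqref{eq:monotone}. Hence $\Theta_n\ge n^{\gamma-o(1)}$.

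For the upper bound, as in Section~\ref{sec:5}, we need only cover the range $c\le nt^4\le C\log n$. Where $nt^4\le\Lambda_n$, take $s=(0,1)$ and $\delta=|t|/\log n$. This requires $O(\log^2n)$ discs, each with $M_n\le Cn^\gamma$. Where $nt^4>\Lambda_n$, take $s=(\Im\psi'(t),0)$ and $\delta=(n|t|)^{-1/2}$. Then $R_s'(t)=O(|t|^3)$, and $R_s''=O(|t|)$ near $t$, so $nR_s$ varies by $O(1)$ on the disc. This requires $n^{1/8+o(1)}$ discs, each with $M_n\le Cn^{\gamma-1/8}$. Lemma~\ref{lem:cover} gives $\|g(x_0)^n\|\le n^{\gamma+o(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baj} B.~Baj\v sanski, \emph{Sur une classe g\'en\'erale de proc\'ed\'es de sommations du type d'Euler--Borel}, Acad. Serbe Sci. Publ. Inst. Math. \textbf{10} (1956), 131--152.

\bibitem{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes transforms with bounded powers}, Math. Scand. \textbf{1} (1953), 120--126.

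\bibitem{Bouthat} L.~Bouthat, \emph{The sharp constant in the Mashreghi--Ransford inequality}, arXiv:2609.08852 (2026).

\bibitem{BT} P.~Brenner and V.~Thom\'ee, \emph{On rational approximations of semigroups}, SIAM J. Numer. Anal. \textbf{16} (1979), 683--694.

\bibitem{CKR} I.~Chalendar, K.~Kellay and T.~Ransford, \emph{Binomial sums, moments and invariant subspaces}, Israel J. Math. \textbf{115} (2000), 303--320.

\bibitem{Domar} Y.~Domar, \emph{Estimates of $\|e^{itf}\|_{A(\Gamma)}$, when $\Gamma\subset\mathbb R^n$ is a curve and $f$ is a real-valued function}, Israel J. Math. \textbf{12} (1972), 184--189.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Dynkin} E.~M.~Dyn'kin, \emph{An operator calculus based on the Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI \textbf{30} (1972), 33--39.

\bibitem{Hedstrom} G.~W.~Hedstrom, \emph{Norms of powers of absolutely convergent Fourier series}, Michigan Math. J. \textbf{13} (1966), 393--416.

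\bibitem{Hoffman} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{Kahane} J.-P.~Kahane, \emph{Sur certaines classes de s\'eries de Fourier absolument convergentes}, J. Math. Pures Appl. \textbf{35} (1956), 249--259.

\bibitem{Lyubich} Yu.~Lyubich, \emph{Spectral localization, power boundedness and invariant subspaces under Ritt's type condition}, Studia Math. \textbf{134} (1999), 153--167.

\bibitem{MR} J.~Mashreghi and T.~Ransford, \emph{Binomial sums and functions of exponential type}, Bull. London Math. Soc. \textbf{37} (2005), 15--24.

\bibitem{NZ} B.~Nagy and J.~Zem\'anek, \emph{A resolvent condition implying power boundedness}, Studia Math. \textbf{134} (1999), 143--151.

\bibitem{Newman} D.~J.~Newman, \emph{Homomorphisms of $l_+$}, Amer. J. Math. \textbf{91} (1969), 37--46.

\bibitem{Thomee} V.~Thom\'ee, \emph{Stability of difference schemes in the maximum-norm}, J. Differential Equations \textbf{1} (1965), 273--292.

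\bibitem{Wilkie} A.~J.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
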